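\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title{Zoll magnetic flows in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the Bott--Samelson theorem extends to Zoll energy levels of magnetic flows, and show that the answer depends on the parity of the dimension. In odd dimensions it does: the energy must exceed the Ma\~n\'e critical value, the magnetic form is exact, and the manifold is covered by a homotopy sphere. In every even dimension greater than two we find Zoll levels on manifolds that are neither complex space forms nor of Bott--Samelson type. They arise by coupling a system whose periods increase with the energy to one whose periods decrease. We also determine all periodic energy levels of non-zero parallel magnetic fields on locally reducible or locally symmetric manifolds. In particular, every ruled surface of genus at least two carries a Zoll magnetic flow.
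\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq2$, with tangent bundle $\pi:TM\to M$ and universal cover $\widetilde M$. A closed $2$-form $\sigma$ on $M$ determines a \textbf{Lorentz force} $Y:TM\to TM$ by $g(Yu,w)=\sigma(u,w)$. The solutions of
\[
\nabla_t\dot\gamma=Y\dot\gamma
\]
are called \textbf{magnetic geodesics}. They define the \textbf{magnetic flow} $\phi_t:TM\to TM$, which preserves each energy level
\[
\Sigma_k:=\left\{(x,v)\in TM\,:\,\tfrac12|v|^2=k\right\},\qquad k>0.
\]
Writing $\widetilde\sigma$ for the lift of $\sigma$ to $\widetilde M$, the \textbf{Ma\~n\'e critical value} is
\[
c:=\inf_{d\theta=\widetilde\sigma}\ \sup_{x\in\widetilde M}\tfrac12|\theta_x|^2\in[0,\infty],
\]
with the convention that $c=\infty$ when $\widetilde\sigma$ is not exact.

\begin{defn}
The level $\Sigma_k$ is \textbf{Besse} if there is a smooth function $T:\Sigma_k\to(0,\infty)$ such that $\phi_{T(z)}(z)=z$ for all $z\in\Sigma_k$. It is \textbf{Zoll} if $T(z)$ can be taken to be the minimal period of $z$ for every $z$, that is, if the orbits in $\Sigma_k$ are those of a free circle action.
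\end{defn}

When $\sigma=0$, the \textbf{Bott--Samelson theorem} \cite[Chapter 7]{Besse} says that a manifold with a Zoll level has finite fundamental group, and that $\widetilde M$ has the integral cohomology ring of a compact rank one symmetric space. We are interested in what remains of this statement when $\sigma\ne0$.

On surfaces a great deal is known. Every closed oriented surface has Zoll levels, given by a constant curvature metric and a strong constant field. Further examples were found on the torus by Asselle and Benedetti \cite{AB2} and by Asselle, Benedetti and Berti \cite{ABB}, and in every genus by Bohr and Paternain \cite{BP}. For rigidity results see \cite{AL}.

In higher dimensions, all the Zoll levels with non-exact $\sigma$ that we know of from the literature live on \textbf{complex space forms}, that is, on K\"ahler manifolds of constant holomorphic sectional curvature \cite{Adachi1}. These are the models for the magnetic systolic inequalities of Sanjay \cite{Sanjay}. Benedetti, Bimmermann and Sanjay \cite{BBS} have investigated how universal these examples are. They prove that if $\sigma$ is symplectic and $\Sigma_k$ is Zoll along a sequence $k\to0$, then $g$ is compatible with a constant multiple of $\sigma$, and that in the K\"ahler case $M$ is a complex space form. Here we assume that just one level is Zoll.

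\subsection{A Bott--Samelson theorem for magnetic flows}

$\ $\vspace{6pt}

Our first result places no condition on $\sigma$. Conjugate times and their multiplicities are recalled in Subsection \ref{sub:conj}.

\begin{thm}\label{thm:BS}
Suppose that $\Sigma_k$ is Zoll. Then $k\ne c$, and the following hold.
\begin{enumerate}
\item If $k>c$, then $\pi_1(M)$ is finite, $\sigma$ is exact, and $\widetilde M$ has the integral cohomology ring of a compact rank one symmetric space.
\item If $k<c$, then $n$ is even. If moreover $n>2$, then the orbit of each $z\in\Sigma_k$ is contractible in $M$ and has exactly one conjugate time in $(0,T(z))$, of multiplicity one.
\end{enumerate}
\end{thm}

The only simply connected compact rank one symmetric spaces of odd dimension are the spheres. So in odd dimensions the Riemannian conclusion survives intact.

\begin{cor}
If $n$ is odd and some level is Zoll, then $\sigma$ is exact and $\widetilde M$ is a homotopy sphere.
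\end{cor}

\subsection{Zoll levels beyond complex space forms}

$\ $\vspace{6pt}

In view of Theorem \ref{thm:BS} and \cite{BBS}, one might expect complex space forms to be the only exceptions in even dimensions. This fails in every even dimension $n\geq4$.

Write $\M^p_\kappa$ for the complete simply connected K\"ahler manifold of complex dimension $p\geq1$ and constant holomorphic sectional curvature $\kappa$. Thus $\M^p_{-1}$ is complex hyperbolic space, $\M^p_0=\C^p$ and $\M^p_1=\CP^p$. Let $\Gamma$ be a torsion-free cocompact lattice of holomorphic isometries of $\M^p_{-1}$. Such lattices exist for all $p$ by \cite{Borel}. Given $q\geq1$ and a homomorphism $\varrho:\Gamma\to PU(q+1)$, possibly trivial, set
\begin{equation}\label{eq:M}
M:=\left(\M^p_{-1}\times\M^q_1\right)/\Gamma,
\end{equation}
where $\Gamma$ acts on the second factor through $\varrho$. The product metric descends to $M$, and so do the K\"ahler forms $\sigma_1,\sigma_2$ of the two factors.

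\begin{thm}\label{thm:ex}
Let $M$ be as in \eqref{eq:M}, let $b_1>b_2>0$ and let $\sigma:=b_1\sigma_1+b_2\sigma_2$. Then $\Sigma_k$ is Zoll for
\[
k=\tfrac12\left(b_1^2-b_2^2\right),
\]
and no other level is Besse.
\end{thm}

Here $\pi_1(M)=\Gamma$ is infinite and $\pi_2(M)\cong\Z$. Hence $M$ violates the conclusion of the Bott--Samelson theorem, and it is not homotopy equivalent to a complex space form. The mechanism is simple. The period increases with the energy on the first factor and decreases with it on the second. Moving energy from one factor to the other therefore changes both periods in the same direction, and on one level they stay equal.

\begin{rem}
The form $\sigma$ in Theorem \ref{thm:ex} is symplectic, but $Y^2$ is not a multiple of the identity. So neither of the conclusions of \cite{BBS} quoted above follows from the Zoll property at a single energy. As $b_1\searrow b_2$ the magnetic systems converge smoothly, while the Zoll energy tends to zero.
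\end{rem}

\subsection{Parallel magnetic fields}

$\ $\vspace{6pt}

Our last result shows that no other product of parallel magnetic systems leads to new manifolds, and neither does any other symmetric space. The letter $J$ always denotes the relevant complex structure.

\begin{thm}\label{thm:class}
Assume that $\sigma\neq0$ is parallel, and that $\widetilde M$ is either a non-trivial Riemannian product or a symmetric space. Then $\Sigma_k$ is Besse if and only if $(\widetilde M,Y)$ is isometric to one of the following models, where $b$ and the $b_j$ are positive constants.
\begin{enumerate}
\item[(a)] $\C\times\dots\times\C$ with $Y=b_1J\oplus\dots\oplus b_pJ$, where all the ratios $b_i/b_j$ are rational.
\item[(b)] $\M^p_\kappa$ with $Y=bJ$, where $\kappa\ne0$ and $b^2+2k\kappa>0$.
\item[(c)] $\M^p_{\kappa_1}\times\M^q_{\kappa_2}$ with $Y=b_1J\oplus b_2J$, where $\kappa_1<0<\kappa_2$ and, for some rational $\rho>0$,
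\begin{equation}\label{eq:res}
\kappa_1=-\rho^2\kappa_2,\qquad b_1^2+2k\kappa_1=\rho^2b_2^2.
\end{equation}
\end{enumerate}
In case (a) the level is Zoll exactly when all the $b_j$ are equal. In case (b) it is always Zoll. In case (c) it is Zoll exactly when $\rho=1$.
\end{thm}

Magnetic flows on products have been considered before. Adachi \cite{Adachi2} studied their asymptotic behaviour on products of complex hyperbolic spaces. Bimmermann \cite{Bim} used the polydisc theorem to assemble the circle actions of the one-dimensional factors into a Hamiltonian circle action over a Hermitian symmetric space, and we borrow this reduction when treating higher rank. It is also known that the sphere bundle of any closed symplectic manifold carries a Zoll odd-symplectic form \cite{BK}. These circle actions need not come from the kinetic energy of a Riemannian metric, which is what we require. We do not obtain a full list of the even-dimensional manifolds that admit a Zoll level.

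\section{Proofs}

We use the same symbols $Y$ and $\phi_t$ on $M$ and on $\widetilde M$. For a tangent vector $z$ we put $\gamma_z(t):=\pi(\phi_t(z))$.

\subsection{Conjugate times and the free time action functional}\label{sub:conj}

$\ $\vspace{6pt}

For $x\in M$ let $S_x:=\Sigma_k\cap T_xM$, a sphere of dimension $n-1$, and define
\[
E_x:S_x\times\R\to M,\qquad E_x(z,t):=\gamma_z(t).
\]
Given $z\in S_x$ and $t\in\R$, set
\[
K(z,t):=\left\{\xi\in T_zS_x\,:\,d_z(\pi\circ\phi_t)(\xi)\in\R\dot\gamma_z(t)\right\},\qquad\mu(z,t):=\dim K(z,t).
\]
Then $\mu(z,t)=\dim\ker d_{(z,t)}E_x$, and $\mu(z,0)=n-1$. We call $t\neq0$ a \textbf{conjugate time} of \textbf{multiplicity} $\mu(z,t)$ if this number is positive.

In normal coordinates at $x$ we have $E_x(v,t)=tv+t^2R(v,t)$ with $R$ smooth. By compactness there is therefore a $\delta>0$ with the following two properties. First,
\begin{equation}\label{eq:delta}
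\mu(z,t)=0\qquad\text{for all }z\in\Sigma_k\text{ and }0<|t|\leq\delta.
\end{equation}
Second, once $S_x\times\{0\}$ is collapsed to a point, the restrictions of $E_x$ to $S_x\times[0,\delta)$ and to $S_x\times(-\delta,0]$ are homeomorphisms onto neighbourhoods of $x$.

Up to parametrization, the magnetic geodesics of energy $k$ are the extremals of the \textbf{Maupertuis functional}
\[
\mathcal L_k(\gamma):=\sqrt{2k}\,\mathrm{length}(\gamma)-\int_\gamma\theta,\qquad d\theta=\sigma.
\]
If $\sigma$ is not exact, the last term is understood as the flux of $\sigma$ through a thin strip joining $\gamma$ to a fixed nearby curve. This defines $\mathcal L_k$ locally, up to a constant. By the Morse index theorem (see for instance \cite{Duis}), the index of the second variation of $\mathcal L_k$ at $\gamma_z|_{[0,t]}$, on normal fields vanishing at both ends, equals
\[
i(z,t):=\sum_{0<t'<t}\mu(z,t'),
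\]
and its nullity is $\mu(z,t)$. In particular $i$ is lower semicontinuous in $(z,t)$, where the energy of $z$ is also allowed to vary, and $i$ is locally constant where $\mu=0$.

The closed magnetic geodesics of energy $k$ are also the critical points of the \textbf{free time action functional}
\[
\mathcal S_k(\gamma):=\int_0^\tau\left(\tfrac12|\dot\gamma|^2+k\right)dt-\int_\gamma\theta,
\]
which is defined in the same local sense on loops $\gamma:\R/\tau\Z\to M$ of arbitrary period. If $\phi_\tau(z)=z$, then the Morse index of the corresponding critical point satisfies
\begin{equation}\label{eq:ind}
\mathrm{ind}(\gamma_z,\tau)\geq i(z,\tau).
\end{equation}
Indeed, choose a family of variations with $i(z,\tau)$ parameters, supported in $(0,\tau)$, on which the Hessian of $\mathcal L_k$ is negative definite. Parametrize each of these loops with speed $\sqrt{2k}$. On the resulting family $\mathcal S_k$ coincides with $\mathcal L_k$, and \eqref{eq:ind} follows.

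We will use three known results. In the first, existence is due to Contreras \cite{Con}, Merry \cite{Merry} and Asselle and Benedetti \cite{AB1}. The index bound, which reflects the fact that the minimax is taken over paths, is proved by Assenza \cite{Ass}. See also the account in \cite[Section 4]{ABM}.

\begin{thm}\label{thm:minimax}
For almost every $k\in(0,c)$ there is a contractible closed magnetic geodesic of energy $k$ whose Morse index for $\mathcal S_k$ is at most one.
\end{thm}

The second is the existence of Ma\~n\'e's static orbits \cite{CDI}, combined with the Hamiltonian formula for the critical value from \cite{CIPP}.

\begin{thm}\label{thm:static}
Suppose that $\widetilde M$ is compact and $\widetilde\sigma=d\theta$. Then there is a magnetic geodesic $\gamma:\R\to\widetilde M$ of energy $c$, each segment of which minimizes $\int(\frac12|\dot\gamma|^2-\theta(\dot\gamma)+c)\,dt$ among all curves with the same endpoints, defined on intervals of any length.
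\end{thm}

The third is the Finsler case of the contact Bott--Samelson theorem of Frauenfelder, Labrousse and Schlenk \cite{FLS}.

\begin{thm}\label{thm:FLS}
A closed simply connected manifold of dimension at least two that carries a possibly non-reversible Finsler metric all of whose geodesics are closed has the integral cohomology ring of a compact rank one symmetric space.
\end{thm}

\subsection{The proof of Theorem \ref{thm:BS}}

$\ $\vspace{6pt}

Let $T:\Sigma_k\to(0,\infty)$ be the minimal period and let $X$ be the generator of $\phi_t$. Differentiating the identity $\phi_{T(z)}(z)=z$ gives
\[
d_z\phi_{T(z)}(\xi)=\xi-d_zT(\xi)X(z)\qquad\text{for all }\xi\in T_z\Sigma_k.
\]
Hence $K(z,t+T(z))=K(z,t)$ for all $t\in\R$. It follows that $\mu(z,T(z))=n-1$ and, by \eqref{eq:delta}, that $\mu(z,t)=0$ for $T(z)-\delta\leq t<T(z)$. Thus
\[
\lambda:=i(z,T(z))=i(z,T(z)-\delta)
\]
is locally constant in $z$. Since $\Sigma_k$ is connected, $\lambda$ is constant, and
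\begin{equation}\label{eq:iter}
i(z,jT(z))=j\lambda+(j-1)(n-1)\qquad\text{for all }j\geq1.
\end{equation}
Put $T_*:=3\max T$. By \eqref{eq:iter}, lower semicontinuity and the compactness of $\Sigma_k$, there is an $\varepsilon\in(0,k)$ such that
\begin{equation}\label{eq:two}
i(z,T_*)\geq2\qquad\text{for all }z\in\Sigma_{k'}\text{ with }|k'-k|<\varepsilon.
\end{equation}

\medskip
\noindent\textbf{The case $k\geq c$.} Fix $k'\in(k,k+\varepsilon)$, and choose a primitive $\theta$ of $\widetilde\sigma$ with $\sup|\theta|<\sqrt{2k'}$. Then
\[
F(x,v):=\sqrt{2k'}\,|v|-\theta_x(v)
\]
is a Finsler metric on $\widetilde M$. It is uniformly equivalent to $g$, and so it is complete. Its geodesics are the magnetic geodesics of energy $k'$, up to parametrization. Any two points of $\widetilde M$ are thus joined by such a magnetic geodesic that minimizes $\mathcal L_{k'}$, and by \eqref{eq:two} it takes time less than $T_*$. Therefore $\widetilde M$ is compact and $\pi_1(M)$ is finite. Averaging $\theta$ over the deck group shows that $\sigma$ is exact.

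Suppose that $k=c$. The action in Theorem \ref{thm:static} agrees with $\mathcal L_c$ on curves of speed $\sqrt{2c}$. So every segment of the orbit provided by that theorem minimizes $\mathcal L_c$, and this contradicts \eqref{eq:two}. Hence $k>c$, and we may repeat the construction of $F$ with $k'=k$. All geodesics of this Finsler metric are closed, because $\widetilde M\to M$ is a finite cover. Theorem \ref{thm:FLS} now gives (1).

\medskip
\noindent\textbf{The case $k<c$.} We may assume that $n\geq3$. We begin by passing to the limit in Theorem \ref{thm:minimax}. The idea of bounding periods by means of the index goes back to Bahri and Taimanov \cite{BT}, and it is used in this setting in \cite{Ass}.

By Theorem \ref{thm:minimax} and \eqref{eq:ind} there are energies $k_l\to k$, points $z_l\in\Sigma_{k_l}$ and periods $\tau_l>0$ of $z_l$ such that $\gamma_{z_l}|_{[0,\tau_l]}$ is contractible and $i(z_l,\tau_l)\leq1$. By \eqref{eq:two} we have $\tau_l<T_*$ for large $l$. The $\tau_l$ are also bounded away from zero, since $X$ has no zeros near $\Sigma_k$. After passing to a subsequence, $z_l\to z\in\Sigma_k$ and $\tau_l\to jT(z)$ for some integer $j\geq1$. The loop $\gamma_z|_{[0,jT(z)]}$ is contractible, and lower semicontinuity together with \eqref{eq:iter} gives
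\[
j\lambda+(j-1)(n-1)\leq1.
\]
As $n\geq3$, this forces $j=1$ and $\lambda\leq1$. The prime orbits in $\Sigma_k$ form a connected family, so they are all contractible in $M$.

Next we exclude $\lambda=0$, adapting the classical argument for Riemannian manifolds of index zero \cite[Chapter 7]{Besse}. Fix $x\in M$. Form a sphere $S\cong S^n$ from
\[
\left\{(z,t)\,:\,z\in S_x,\ 0\leq t\leq T(z)\right\}
\]
by collapsing each of the two boundary components to a point, which we call a pole. Then $E_x$ induces a continuous map $S\to M$. If $\lambda=0$, this map is a local diffeomorphism away from the poles. It is a local homeomorphism at both poles as well, by the choice of $\delta$ and the identity $E_x(z,T(z)-t)=E_x(z,-t)$. Since $S$ is compact, it is a covering map. But each loop $\gamma_z|_{[0,T(z)]}$ with $z\in S_x$ lifts to a path from one pole to the other, so it is not contractible. This is a contradiction.

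Thus $\lambda=1$, which is the assertion about conjugate times. For $z\in S_x$ let $t(z)\in[\delta,T(z)-\delta]$ be the unique conjugate time in $(0,T(z))$, and consider the line
\[
\ell(z):=K(z,t(z))\subset T_zS_x.
\]
If $z_l\to z$, $t(z_l)\to t$ and $\ell(z_l)\to\ell$, then $t\in[\delta,T(z)-\delta]$ and $\ell\subseteq K(z,t)$. Hence $t=t(z)$ and $\ell=\ell(z)$. By compactness, $z\mapsto\ell(z)$ is therefore a continuous line field on $S_x\cong S^{n-1}$. A sphere of positive even dimension has no such field, so $n$ is even. This proves (2). \qed

\subsection{Periods on K\"ahler manifolds}

$\ $\vspace{6pt}

The following lemma is well known, see \cite{Adachi1}.

\begin{lem}\label{lem:period}
Let $Y=bJ$ on $\M^p_\kappa$, with $b>0$. A magnetic geodesic of speed $s>0$ is periodic if and only if $b^2+\kappa s^2>0$. In that case its minimal period is
\[
\frac{2\pi}{\sqrt{b^2+\kappa s^2}}.
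\]
\end{lem}

\begin{proof}
The initial velocity is tangent to a totally geodesic complex curve $\M^1_\kappa$. The magnetic geodesic stays in this surface, whose Gaussian curvature is $\kappa$, and has geodesic curvature $b/s$ there. Such a curve closes exactly when $b^2/s^2+\kappa>0$, and it is then an embedded circle of length $2\pi(b^2/s^2+\kappa)^{-1/2}$.
\end{proof}

We also need a converse. For Zoll levels of closed manifolds a stronger statement is \cite[Corollary C]{BBS}. Our manifolds will not be closed, so we give a local argument.

\begin{lem}\label{lem:converse}
Let $N$ be a K\"ahler manifold and let $Y=bJ$ with $b>0$. Suppose there is a continuous function $\tau:[0,s_0]\to(0,\infty)$, with $s_0>0$, such that $\tau(s)$ is a period of every magnetic geodesic of speed $s$. Then $N$ has constant holomorphic sectional curvature.
\end{lem}

\begin{proof}
Fix $x\in N$ and a unit vector $u\in T_xN$, and let $H(u)$ be the holomorphic sectional curvature of $u$. Take holomorphic normal coordinates $\zeta$ centred at $x$, in which the metric at the origin is the real part of the standard Hermitian product $\langle\cdot,\cdot\rangle$. The equation of motion reads
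\[
\ddot\zeta+C(\dot\zeta,\dot\zeta,\bar\zeta)+O\bigl(|\zeta|^2|\dot\zeta|^2\bigr)=\mathrm{i}b\dot\zeta,
\]
where $C$ is a complex trilinear map given by the curvature tensor at $x$, and
\[
\langle C(u,u,\bar u),u\rangle=-\tfrac12H(u).
\]
(The constant can be read off from the metric $(1+\kappa|\zeta|^2/4)^{-2}|d\zeta|^2$ of curvature $\kappa$, whose Christoffel symbol is $-\kappa\bar\zeta/2+O(|\zeta|^3)$.)

Consider the solution with $\zeta(0)=0$ and $\dot\zeta(0)=su$, and put $w(t):=e^{-\mathrm{i}bt}\dot\zeta(t)$. The estimates below hold as $s\to0$, uniformly for $0\leq t\leq\max\tau$. Both $\zeta$ and $\dot\zeta$ are $O(s)$, so $\dot w=O(s^3)$, and hence
\[
\dot\zeta=se^{\mathrm{i}bt}u+O(s^3),\qquad\zeta=s\,\frac{e^{\mathrm{i}bt}-1}{\mathrm{i}b}\,u+O(s^3).
\]
Substituting these back into the equation yields
\begin{equation}\label{eq:wdot}
\dot w=s^3\,\frac{1-e^{\mathrm{i}bt}}{\mathrm{i}b}\,C(u,u,\bar u)+O(s^4).
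\end{equation}
Periodicity means that $w(\tau(s))=e^{-\mathrm{i}b\tau(s)}su$. To first order in $s$ this says that $e^{\mathrm{i}b\tau(0)}=1$. Integrating \eqref{eq:wdot} over $[0,\tau(s)]$ and pairing with $u$, we then obtain
\[
e^{-\mathrm{i}b\tau(s)}=1+\frac{\mathrm{i}\,\tau(0)}{2b}H(u)\,s^2+o(s^2).
\]
The left-hand side does not depend on $(x,u)$, so neither does $H(u)$.
\end{proof}

\subsection{Periodic levels of products}

$\ $\vspace{6pt}

\begin{prop}\label{prop:prod}
Let $N=N_1\times\dots\times N_r$, with $r\geq2$, be a product of complete simply connected Riemannian manifolds of positive dimension. Let $Y=Y_1\oplus\dots\oplus Y_r$, where $Y_j$ is a parallel skew-symmetric endomorphism of $TN_j$ with $Y_j^2=-b_j^2\,\mathrm{Id}$ and $b_j\geq0$. Suppose there is a continuous positive function $T$ on the level of energy $k$ in $TN$ such that $\phi_{T(z)}(z)=z$ for all $z$. Then $(N,Y)$ is one of the models (a) or (c) of Theorem \ref{thm:class}.
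\end{prop}

\begin{proof}
The flow is the product of the magnetic flows of the factors. Write $s_j$ for the speed of the $j$th component, so that the level is given by $\sum s_j^2=2k$.

Fix $j$ and a point of $N$, and let the initial velocity converge within the level in such a way that $s_j\searrow0$. Along this family $T$ stays bounded. We thus get non-constant closed orbits through a fixed point of $N_j$ whose lengths tend to zero. These cannot be geodesics, so $b_j>0$. Hence $N_j$ is K\"ahler with $Y_j=b_jJ$, and in particular $\dim N_j\geq2$.

For $0<s<\sqrt{2k}$, the subset $\{s_j=s\}$ of the level is a product $A\times B$. Here $A$ is a sphere bundle over $N_j$, and $B$ is a sphere bundle over the product of the remaining factors. Both are connected. For fixed $a\in A$, the continuous function $T(a,\cdot)$ takes values in the discrete set of periods of the non-constant orbit through $a$, so it is constant. The same holds with the roles of $A$ and $B$ exchanged. Thus $T$ is constant on $A\times B$. By continuity, $T=\tau_j(s_j)$ on the whole level, for a continuous function $\tau_j:[0,\sqrt{2k}]\to(0,\infty)$.

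By Lemma \ref{lem:converse}, $N_j$ has constant holomorphic sectional curvature $\kappa_j$. So it is one of the spaces $\M^{p_j}_{\kappa_j}$ \cite[Chapter IX]{KN}. Lemma \ref{lem:period} shows that $\tau_j(s)(b_j^2+\kappa_js^2)^{1/2}$ is a positive multiple of $2\pi$ for $s>0$. By continuity it equals $2\pi m_j$ for a fixed integer $m_j\geq1$, also at $s=0$. Therefore, on the whole level,
\begin{equation}\label{eq:match}
\frac{b_1^2+\kappa_1s_1^2}{m_1^2}=\dots=\frac{b_r^2+\kappa_rs_r^2}{m_r^2}=\left(\frac{2\pi}{T}\right)^2.
\end{equation}

If $r\geq3$, any two of the speeds can be varied independently. Then \eqref{eq:match} forces every $\kappa_j$ to vanish and gives $b_i/b_j=m_i/m_j$, which is model (a). If $r=2$, substitute $s_1^2=2k-s_2^2$ in \eqref{eq:match} and compare coefficients. This gives \eqref{eq:res} with $\rho=m_1/m_2$. Either both curvatures vanish and we are in model (a), or they have opposite signs. In the latter case we number the factors so that $\kappa_1<0$, and we are in model (c).
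\end{proof}

\subsection{The proofs of Theorems \ref{thm:class} and \ref{thm:ex}}

$\ $\vspace{6pt}

We first check that the three models are Besse. In cases (a) and (b), Lemma \ref{lem:period} provides a constant common period. In case (c) write $\rho=m_1/m_2$ with positive integers $m_1,m_2$. Using $s_1^2+s_2^2=2k$ and \eqref{eq:res} we find
\begin{equation}\label{eq:key}
b_1^2+\kappa_1s_1^2=\left(b_1^2+2k\kappa_1\right)-\kappa_1s_2^2=\rho^2\left(b_2^2+\kappa_2s_2^2\right)>0.
\end{equation}
So the smooth function
\[
T:=\frac{2\pi m_1}{\sqrt{b_1^2+\kappa_1s_1^2}}=\frac{2\pi m_2}{\sqrt{b_2^2+\kappa_2s_2^2}}
\]
is a period of both components. The two factors are irreducible and not isometric, so every isometry of $\widetilde M$ is a product of isometries of the factors. Hence $T$ descends to $\Sigma_k$.

Next we decide when the level is Zoll. We claim that in all three cases minimal periods are the same on $M$ and on $\widetilde M$. Otherwise some non-trivial deck transformation would preserve a closed orbit in $\widetilde M$, and would therefore have finite order. Now an isometry of finite order of $\M^p_\kappa$ with $\kappa\leq0$ has a fixed point, by Cartan's theorem. An isometry of $\M^p_\kappa$ with $\kappa>0$ that preserves $J$ is induced by a unitary matrix, so it has a fixed point too. Since deck transformations preserve $Y$ and act freely, the claim follows.

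In case (b) the minimal period is therefore constant. In cases (a) and (c), write $T_j:=2\pi(b_j^2+\kappa_js_j^2)^{-1/2}$, with $\kappa_j=0$ in case (a). The minimal period of an orbit is the least common multiple of those $T_j$ for which $s_j\neq0$. The ratios $T_i/T_j$ are constant on the level, and there are orbits with just one non-zero speed, which may be any of the $s_j$. So the minimal period is continuous if and only if all the $T_j$ coincide, and it is then smooth. This happens exactly when all the $b_j$ are equal in case (a), and when $\rho=1$ in case (c).

It remains to show that there are no other Besse levels. The endomorphism $Y$ commutes with the holonomy group of $\widetilde M$. The tangent spaces to the Euclidean factor and to the irreducible de Rham factors are the isotypic components of the holonomy representation, so $Y$ preserves each of them. On an irreducible factor the parallel symmetric endomorphism $Y^2$ is a constant multiple of the identity. The Euclidean factor splits into $Y$-invariant planes and lines. We may thus write
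\[
\widetilde M=N_1\times\dots\times N_r,\qquad Y=Y_1\oplus\dots\oplus Y_r,\qquad Y_j^2=-b_j^2\,\mathrm{Id}.
\]

Suppose that $\Sigma_k$ is Besse, and lift $T$ to the level $\widetilde\Sigma_k\subset T\widetilde M$. Since $\widetilde\Sigma_k$ is connected, there is a single deck transformation $\psi$ such that
\begin{equation}\label{eq:deck}
\phi_{T(z)}(z)=d\psi(z)\qquad\text{for all }z\in\widetilde\Sigma_k.
\end{equation}
In particular every orbit of energy $k$ starting at $x$ passes through $\psi(x)$.

Assume that $r\geq2$. An orbit tangent to $N_1$ keeps its other coordinates fixed, and the same is true for $N_2$. Hence $\psi(x)=x$, so $\psi$ is the identity. Proposition \ref{prop:prod} shows that we are in case (a) or (c).

Assume now that $r=1$. Then $Y=bJ$ with $b>0$, because $\sigma\neq0$. Either $\widetilde M=\C$, which is case (a), or $\widetilde M$ is irreducible. In the latter case it is a Hermitian symmetric space by hypothesis.

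Suppose its rank is at least two. The polydisc and polysphere theorems \cite{Wolf} then provide an embedded totally geodesic complex submanifold $P\cong\M^1_\kappa\times\M^1_\kappa$ with $\kappa\ne0$. Orbits tangent to $P$ stay in $P$. Looking at orbits tangent to its two factors, we see as before that $\psi$ is the identity. So Proposition \ref{prop:prod} applies to $P$. This is a contradiction, as $P$ is neither flat nor a product with curvatures of opposite signs.

Thus the rank is one, and $\widetilde M=\M^p_\kappa$ with $\kappa\neq0$. If $\kappa>0$ we are in case (b). If $\kappa<0$, then \eqref{eq:deck} shows that $\psi$ moves each point by at most $\sqrt{2k}\max T$. It therefore fixes the sphere at infinity pointwise, and so it is the identity. Lemma \ref{lem:period} gives $b^2+2k\kappa>0$, and we are again in case (b). This proves Theorem \ref{thm:class}.

Finally, the system of Theorem \ref{thm:ex} has $\kappa_1=-1$ and $\kappa_2=1$. The equations \eqref{eq:res} then hold if and only if $\rho=1$ and $2k=b_1^2-b_2^2$. So Theorem \ref{thm:ex} follows from Theorem \ref{thm:class}. \qed

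\section{An example}

We end by describing Theorem \ref{thm:ex} in dimension four. Let $B$ be a closed oriented hyperbolic surface of genus $h\geq2$, and let $\alpha_1,\beta_1,\dots,\alpha_h,\beta_h$ be standard generators of $\Gamma=\pi_1(B)$. The second factor is the unit sphere $S^2$, and $PU(2)=SO(3)$. There are two oriented $S^2$-bundles over $B$, distinguished by the class $w_2$ of the associated $SO(3)$-bundle. The trivial homomorphism $\varrho$ gives $B\times S^2$. For the other bundle take
\[
\varrho(\alpha_1):=\mathrm{diag}(1,-1,-1),\qquad\varrho(\beta_1):=\mathrm{diag}(-1,1,-1),
\]
and send the remaining generators to the identity. These two matrices commute, but their lifts to $SU(2)$ anticommute, so $w_2\neq0$. Hence the smooth manifold underlying any geometrically ruled surface of genus at least two carries a symplectic magnetic form with a Zoll level.

The orbits are explicit. Let $s_1^2+s_2^2=2k=b_1^2-b_2^2$ and put
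\[
\omega:=\sqrt{b_1^2-s_1^2}=\sqrt{b_2^2+s_2^2}.
\]
In time $T=2\pi/\omega$ the first component runs once around a hyperbolic circle of radius $r_1$, and the second runs once around a spherical circle of radius $r_2$, where
\[
\cosh r_1=\frac{b_1}{\omega},\qquad\cos r_2=\frac{b_2}{\omega}.
\]
So the minimal period takes every value in $[2\pi/b_1,2\pi/b_2]$, whereas it is constant on the standard Zoll levels of a complex space form. The action, on the other hand, has to be constant on a connected manifold of critical points. Capping the two circles by the discs they bound, we indeed find
\[
\mathcal S_k=2kT-2\pi b_1(\cosh r_1-1)-2\pi b_2(1-\cos r_2)=2\pi(b_1-b_2).
\]

If one asks that $\sigma$ be the K\"ahler form itself, so that $b_1=b_2=1$, then \eqref{eq:res} forces $\rho<1$ and the level cannot be Zoll. It can still be Besse. Give $S^2$ the metric of curvature $4$ and take $k=3/8$. Then \eqref{eq:key} becomes
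\[
1-s_1^2=\tfrac14\left(1+4s_2^2\right).
\]
Every magnetic geodesic of this energy on the K\"ahler surface $B\times S^2$ is closed, although the holomorphic sectional curvature takes both signs. When both speeds are non-zero, the spherical component makes two turns for each turn of the hyperbolic one.

\end{document}
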